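# The Lipschitz hypothesis in the fractional Gidas–Ni–Nirenberg theorem: a threshold at $s=1/2$

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $B$ be the unit ball of $\mathbb R^N$, $N\ge1$, and let $0<s<1$. Consider
$$(-\Delta)^su=f(u)+g\ \text{ in }B,\qquad u=0\ \text{ in }\mathbb R^N\setminus B.\tag{1}$$
Throughout, $g:B\to\mathbb R$ is radial and nonincreasing in $|x|$, and $f:[0,\infty)\to\mathbb R$ is Borel and bounded on bounded sets. A *solution* is a nonnegative $u\in C(\mathbb R^N)$ satisfying (1) in distributions. This includes classical (pointwise) solutions; see §2.

**Previous results.** Felmer and Wang (Theorem 1.1 of the source) proved that positive classical solutions are radial and strictly decreasing if $f$ is locally Lipschitz. Jarohs and Weth (Ann. Mat. Pura Appl., 2016) extended this to nonnegative weak solutions and general kernels. Other versions are due to Chen–Li–Li (Adv. Math., 2017) and Barrios–Montoro–Sciunzi (J. Anal. Math., 2018). These moving plane arguments need at least a one-sided Lipschitz bound on $f$ at positive values.

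For $s=1$, symmetry fails for some Hölder continuous $f$ (Gidas–Ni–Nirenberg). Brock's continuous Steiner symmetrization then gives only "local symmetry".

Carrillo–Hittmeir–Volzone–Yao (Invent. Math., 2019) and Delgadino–Vaughan (*Continuous symmetrizations and uniqueness of solutions to nonlocal equations*) showed that nonlocal energies decrease at a linear rate under continuous symmetrization. This gives symmetry of solutions whose energy is stationary along the symmetrization. Such stationarity does not follow from the equation alone, as Theorem B shows.

**Theorem A.** *Let $u\not\equiv0$ solve (1), and assume one of the following:*

1. *$s\ge\frac12$, with no further assumption on $f$;*
2. *$s<\frac12$ and $f\in C^\gamma([0,\max u])$ for some $\gamma\in\big(\frac{1-2s}{1+2s},1\big]$;*
3. *$u\in W^{1,1}(B)$.*

*Then $u$ is positive in $B$, radial, and strictly decreasing in $|x|$.*

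**Theorem B.** *Let $N\ge1$, $s<\frac12$ and $0<\gamma<\frac{1-2s}{1+4s}$. There exist $f\in C^\gamma([0,\infty))$, locally Lipschitz except at one point, and a positive classical solution of (1) with $g=0$ such that $u(0)<\max u$. For $N=1$ this solution is not even.*

**Corollary.** *In every dimension, the conclusion of the Felmer–Wang theorem holds for all continuous $f$ if and only if $s\ge\frac12$.*

Theorem A strictly improves the source theorem for every $s$. To my knowledge both theorems are new, though I cite the literature from memory. I do not settle the exponents between $\frac{1-2s}{1+4s}$ and $\frac{1-2s}{1+2s}$. For $N\ge2$ the counterexample is radial, and what fails is monotonicity.

## 2. Standard facts

For (S1)–(S3), see Silvestre (CPAM, 2007), Ros-Oton–Serra (JMPA, 2014), and Fernández-Real–Ros-Oton, *Integro-Differential Elliptic Equations*.

**(S1)** For bounded continuous functions, the inequality $(-\Delta)^sv\le C$ has the same meaning in the viscosity and distributional senses. The comparison and strong maximum principles hold. Also, $(-\Delta)^s(1-|x|^2)_+^s$ is a positive constant in $B$.

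**(S2)** The Dirichlet solution operator of a ball is bounded from $L^\infty$ to $C^s(\mathbb R^N)$. Bounded functions with locally bounded fractional Laplacian satisfy interior Hölder estimates. If the fractional Laplacian is Hölder continuous, the equation holds classically.

**(S3)** We have
$$\|v\|_{H^{2s}(B_{1/2})}\le C\|(-\Delta)^sv\|_{L^2(B_1)}+C\int|v|(1+|x|)^{-N-2s}.$$
Indeed, extend the right-hand side to $B_2$ with vanishing moments of order at most one, and solve by Fourier transform. The remainder is $s$-harmonic in $B_1$.

**(S4)** (Cabré–Sire, Trans. AMS, 2015.) Let $W$ be smooth and positive on $(0,1)$, with $W=W'=0$ and $W''>0$ at $0$ and $1$. Then $(-\Delta)^s\Phi=-W'(\Phi)$ has a solution on $\mathbb R$ with $\Phi(-\infty)=0$, $\Phi(\infty)=1$ and $0<\Phi'(y)\le C(1+|y|)^{-1-2s}$.

A pointwise solution of (1) locally satisfies $|(-\Delta)^su|\le C$ in the viscosity sense. By (S1) and (S3) it lies in $H^{2s}_{\rm loc}(B)$. By Plancherel, after a cutoff, its truncated singular integrals converge in $L^2_{\rm loc}$ to the distribution $(-\Delta)^su$. It is therefore a solution in our sense.

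## 3. Proof of Theorem A

Write $d(x)=\operatorname{dist}(x,\partial B)$ and $F(t)=\int_0^tf$. Let $\mathcal E(v,w)$ be the bilinear form of $(-\Delta)^s$, and put $\mathcal E(v)=\mathcal E(v,v)$. Let $\varrho_r$ be a standard mollifier supported in $B_r$.

### 3.1. Regularity

**Lemma 1.** *We have $u\le Cd^s$. The distribution $h=(-\Delta)^su$ on $\mathbb R^N$ is an $L^1$ function with $|h|\le Cd^{-s}$. Moreover $u\in H^s$, and $\mathcal E(u,v)=\int hv$ for bounded, compactly supported $v\in H^s$.*

*Proof.* The right side of (1) is bounded above, so (S1) gives $u\le Cd^s$. Since $|(-\Delta)^s\varrho_r(z)|\le C(r+|z|)^{-N-2s}$,
$$|(-\Delta)^s(u*\varrho_r)(x)|\le Cr^{-s}\quad\text{if }d(x)\le2r.\tag2$$
Given $y\in B$, apply (2) with $r=d(y)/4$ at a point $x\in B$ with $d(x)=2r$. Since $g\le g(y)$ on $B_r(x)$, we get $g(y)\ge-Cd(y)^{-s}$. Thus $|h|\le Cd^{-s}$ in $B$. Outside $\bar B$, the integral formula gives the same bound, and decay like $|x|^{-N-2s}$.

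Together with (2), this gives an integrable majorant for $(-\Delta)^s(u*\varrho_r)$. These functions therefore converge in $L^1$, and $\mathcal E(u*\varrho_r)$ stays bounded. The claims follow as $r\to0$. ∎

**Lemma 2.** *In cases 1 and 3, $u\in W^{1,1}(\mathbb R^N)$. In case 2, $u\in H^\theta(\mathbb R^N)$ for some $\theta\in(\frac1{1+\gamma},1)$.*

*Proof.* In case 1, rescaling (S3) and using Lemma 1 bounds the mean of $|\nabla u|$ on $B_{d(x)/4}(x)$ by $Cd(x)^{s-1}$. A Whitney covering gives $u\in W^{1,1}(B)$. Since $u$ vanishes continuously on $\partial B$, the first claim follows.

In case 2 we use translations, in the spirit of Savaré and Borthagaray–Nochetto. For small $z$ put $\delta_zu=u(\cdot+z)-u$. Translation invariance gives $\mathcal E(\delta_zu)=-2\int h\,\delta_zu$. Since $\int\delta_z(F(u))=0$,
$$\Big|\int f(u)\delta_zu\Big|\le C\int|\delta_zu|^{1+\gamma}\le C\|\delta_zu\|_2^{1+\gamma}.$$

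In $\int(h-f(u))\delta_zu$, the layer $\{d\le3|z|\}$ contributes $O(|z|)$ by Lemma 1. The rest equals $\int u\,\delta_{-z}g_z$, where $g_z=g1_{B\cap\{d>3|z|\}}$. It is bounded by $C|z|\int d^s|Dg_z|$. Since $g$ is monotone and $|g|\le Cd^{-s}$, each dyadic shell contributes $O(1)$ to the last integral. Hence
$$\mathcal E(\delta_zu)\le C|z|\log(1/|z|)+C\|\delta_zu\|_2^{1+\gamma}.$$
Thus $u\in H^\theta$ with $0<\theta\le1$ implies $u\in H^{\theta'}$ for all $\theta'<s+\frac12\min\{1,\theta(1+\gamma)\}$.

Let $\theta_*=\sup\{\theta:u\in H^\theta\}\ge s$. If $\theta_*(1+\gamma)\le1$, then $\theta_*\ge s+\theta_*(1+\gamma)/2$. This gives $2s\le\frac{1-\gamma}{1+\gamma}$, contrary to the hypothesis. ∎

### 3.2. Symmetrization

We recall Brock's construction (Math. Nachr., 1995; Proc. Indian Acad. Sci., 2000). In a finite union of compact intervals, each interval keeps its length while its centre moves by $\dot m=-m$. Intervals merge when they meet. A compact set $E$ is treated by approximation with its closed $1/n$-neighbourhoods $E_n$. The resulting map $E\mapsto E^\tau$ preserves measure and inclusion.

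For continuous $v\ge0$ supported in $B_2$, apply this map to the sets $\{v(\cdot,x')\ge t\}$ to obtain $v^\tau$. The following properties are standard:

- $v^\tau$ is equimeasurable with $v$, and $v\mapsto v^\tau$ is an $L^2$ contraction.
- If $v$ vanishes outside $B$, so does $v^\tau$, and $\int_Bg\,v^\tau\ge\int_Bg\,v$.
- Since endpoints move with speed at most $2$,
$$|v^\tau(x)-v(x)|\le\max_{|r|\le2\tau}|v(x+re_1)-v(x)|.\tag3$$

The next lemma is a form of the strict decrease principle credited in §1.

**Lemma 3.** *We have $\mathcal E(u^\tau)\le\mathcal E(u)$. If the difference is $o(\tau)$, there is $m\in\mathbb R$ such that $u(\cdot,x')$ is a nonincreasing function of $|x_1-m|$ for every $x'$.*

*Proof.* For $a>0$ put $A_a(E,E')=\int_E\int_{E'}e^{-a(r-r')^2}dr\,dr'$. For intervals $I,J$ of fixed positive lengths, this is an even function of the difference of their centres, with negative derivative on $(0,\infty)$. Its derivative $D_a(I,J)$ along the flow is therefore nonnegative, continuous in the endpoints, and positive when the centres differ. Summing over components and approximating gives
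$$\Delta_\tau:=A_a(E^\tau,E'^\tau)-A_a(E,E')\ge0.$$

Let $I,J$ be nondegenerate components of compact sets $E,E'$. There are points outside $E$ arbitrarily close to both ends of $I$. By the speed bound, $E_n^\tau$ has a component as close to $I$ as we wish, for all small $\tau$ and large $n$. The same holds for $J$. Hence
$$\liminf_{\tau\to0}\Delta_\tau/\tau\ge D_a(I,J).\tag4$$

Now use $|z|^{-N-2s}=c\int_0^\infty e^{-a|z|^2}a^{N/2+s-1}da$, equimeasurability, and the layer cake formula. They give
$$\mathcal E(u)-\mathcal E(u^\tau)=c\int a^{N/2+s-1}e^{-a|x'-y'|^2}\Delta_\tau\;da\,dx'dy'dt\,dt',$$
where $E=\{u(\cdot,x')\ge t\}$ and $E'=\{u(\cdot,y')\ge t'\}$. This proves the inequality.

Suppose the difference is $o(\tau)$. By Fatou's lemma, (4) and Fubini, there is $m$ such that, for almost every $(x',t)$, every nondegenerate component of $E$ is centred at $m$. If $|x_1-m|\le|y_1-m|$ and $u(x_1,x')<u(y_1,x')$, this property would fail on an open set of pairs $(x',t)$. ∎

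### 3.3. Conclusion

By convexity of $\mathcal E$, Lemma 1 and the properties above,
$$0\le\mathcal E(u)-\mathcal E(u^\tau)\le-2\int h(u^\tau-u)\le2\int\big[F(u^\tau)-F(u)-f(u)(u^\tau-u)\big].\tag5$$
We show that the right side is $o(\tau)$.

In case 2, put $v=u*\varrho_\tau$. The contraction property, (3) and Lemma 2 give
$$\|u^\tau-u\|_2\le2\|u-v\|_2+C\tau\|\partial_1v\|_2\le C\tau^\theta.$$
So the right side of (5) is $O(\tau^{\theta(1+\gamma)})=o(\tau)$.

In cases 1 and 3, take a Borel null set $Z$ outside which $F'=f$. Then $\partial_1u=0$ almost everywhere on $u^{-1}(Z)$. By (3), $|u^\tau-u|\le4\tau a_\tau$, where $a_\tau(x)$ is the mean of $|\partial_1u(x+re_1)|$ over $|r|\le2\tau$. Note that $a_\tau\to|\partial_1u|$ in $L^1$. The integrand in (5) is thus bounded by $\tau\eta_\tau a_\tau$, where $\eta_\tau$ is uniformly bounded and tends to zero off $u^{-1}(Z)$. Dominated convergence gives $\int\eta_\tau a_\tau\to0$.

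Lemma 3 now applies in every direction. Each symmetry hyperplane contains the barycentre $x_0$ of $u$, so $u$ is radially nonincreasing about $x_0$.

We finish with the usual antisymmetry argument. Suppose $u$ is constant near $\bar x\in B$, and that $\lambda:=\bar x\cdot e>\max\{0,x_0\cdot e\}$ for a unit vector $e$. Let $x^\lambda$ be the reflection of $x$ in $\{x\cdot e=\lambda\}$, and put $w(x)=u(x^\lambda)-u(x)$. On $\{x\cdot e>\lambda\}$ we have $w\ge0$ and $w\not\equiv0$. For $x$ on that side near $\bar x$,
$$(-\Delta)^sw(x)=-c\int_{y\cdot e>\lambda}w(y)\big(|x-y|^{-N-2s}-|x-y^\lambda|^{-N-2s}\big)dy<0.$$
But (1) gives $(-\Delta)^sw=g(x^\lambda)-g(x)\ge0$ there, a contradiction.

If $x_0\neq0$, then $u$ vanishes near $\lambda e$ for $e=-x_0/|x_0|$ and $\lambda<1$ close to $1$, which is excluded. So $x_0=0$. The same argument shows that $u$ is constant on no annulus in $B$. Theorem A follows. ∎

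## 4. Proof of Theorem B

The solution will be a smoothed staircase built on a tree of nested intervals. The force on each interval is balanced by an uneven arrangement of its children. The unbalanced force is thereby passed to smaller scales, and its pointwise size tends to zero. The smoothing uses a Lyapunov–Schmidt reduction.

Put $\sigma=2s<1$. By the hypothesis on $\gamma$, we can choose $\nu,\mu>0$ with
$$\beta:=\sigma+\nu<1,\qquad\gamma=\nu/\beta,\qquad3\nu+4\mu<1-\sigma.$$
Let $L$, with kernel $c_*|z|^{-N-\sigma}$, be the multiple of $(-\Delta)^s$ that acts on functions of one Cartesian variable as
$$L_1v(t)=\sigma\int\frac{v(t)-v(t')}{|t-t'|^{1+\sigma}}dt'.$$
Let $H=1_{(0,\infty)}$. Then $L_1H(t)=\operatorname{sgn}(t)|t|^{-\sigma}$, to which we assign the value $0$ at $t=0$. The *field* $V_I=L_1 1_I$ of an interval $I=(I^-,I^+)$ then equals $|I|^{-\sigma}$ at both endpoints.

For small $\rho>0$ set
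$$q=\rho^\nu,\qquad\Lambda=\rho^{-\mu},\qquad n=\lfloor\rho^{\nu+2\mu-1}\rfloor,\qquad\kappa=n\rho^{1+\beta}.$$
In §§4.1–4.2, asymptotic notation refers to $\rho\to0$. We have
$$\Lambda\to\infty,\qquad\kappa\to0,\qquad\Lambda n\rho/q\to0,\qquad\rho/q\le1/n=o(\kappa).\tag6$$

### 4.1. A nearly balanced row

For $1\le j\le n$ put
$$\langle j\rangle=\min\{j,n+1-j\},\qquad h_j=\Lambda\sqrt{n/\langle j\rangle}.$$
Define $x_1=0$ and $x_{j+1}=x_j+h_j$. Then $h_j\ge\Lambda$, $x_n\le4\Lambda n$, and adjacent gaps have ratio at most $\sqrt2$.

**Lemma 4.** *Let $I_j$ have centre $x_j$ and length $w_j\in[\frac12,4]$, with $|w_{j+1}-w_j|\le\kappa h_j$. Put $Y_j^\pm=\sum_{i\ne j}V_{I_i}(I_j^\pm)$. Then, uniformly,*
$$Y_j^\pm=o(1),\qquad Y_j^+-Y_j^-=o(\kappa),\qquad Y_{j+1}^+-Y_j^+=o(\kappa)h_j.$$

*Proof.* Fix $j$, and write $J=\langle j\rangle$, $z_i=x_i-x_j$ and $m=|i-j|$. Then $Jh_j^2\ge n$ and $|z_i|\ge\Lambda m$. Call $i\ne j$ *near* if $m<J/2$, and *far* otherwise. For near indices,
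$$|z_i|\asymp mh_j,\qquad|h_i-h_j|\le Cmh_j/J,\qquad|z_{j+m}+z_{j-m}|\le Cm^2h_j/J.$$
For far indices, $|z_i|\ge\Lambda m\sqrt{n/(J+m)}\ge\Lambda\sqrt{nm/3}\ge Jh_j/3$. Hence, comparing the second sum with an integral,
$$\sum_{\rm far}|z_i|^{-2-\sigma}\le\frac Cn,\qquad\sum_{\rm far}h_i|z_i|^{-2-\sigma}\le C(Jh_j)^{-1-\sigma}\le\frac{Ch_j}n.\tag7$$

The contribution of $I_i$ to $Y_j^\pm$ is $P(\pm z_i,w_i,w_j)$, where
$$P(z,w,w')=-\sigma\int_{-w/2}^{w/2}|z+r-w'/2|^{-1-\sigma}dr.$$
The function $P$ and its width derivatives are $O(|z|^{-1-\sigma})$, and $\partial_zP=O(|z|^{-2-\sigma})$. For the part of $P$ that is odd in $z$, each bound gains one power of $|z|^{-1}$. The first claim follows at once.

For the second claim, replacing each $w_i$ by $w_j$ costs at most $C\kappa\sum|z_i|^{-1-\sigma}=o(\kappa)$. Pairing the near indices $j\pm m$ then gives at most
$$C\sum_m\frac{m^2h_j}{J}(mh_j)^{-3-\sigma}\le C/n.$$
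The far indices give $C/n$ by (7).

For the third claim, compare the term $(i,j)$ with the term $(i+1,j+1)$. Their difference is at most
$$C|h_i-h_j||z_i|^{-2-\sigma}+C\kappa(h_i+h_j)|z_i|^{-1-\sigma}.$$
The first terms sum to $O(h_j/n)$, by the near bounds and (7). The second terms sum to $O(\kappa\Lambda^{-\sigma}h_j)$. The two unmatched end terms are $O((Jh_j)^{-1-\sigma})=O(h_j/n)$. Now use (6). ∎

### 4.2. The tree

Fix a small $d_0=d_0(\sigma)>0$ such that, for $w\in[\frac12,4]$ and $d\in[0.99d_0,1.01d_0]$,
$$d_0^{1+\sigma}\big(d^{-1-\sigma}-(w-d)^{-1-\sigma}\big)\in[0.9,1.1].\tag8$$
We also require that
$$d^{-\sigma}+(w-d)^{-\sigma}-w^{-\sigma}-d_0^{-\sigma}\tag9$$
be at least $1$ for $d=0.99d_0$ and at most $-1$ for $d=1.01d_0$.

A *configuration of depth $K\ge1$* is the following tree of intervals. The root has generation $0$, centre $0$, and length $w_*\in[1,3]$. Each interval $I$ of generation $k<K$ has two rows of $n$ children, labelled $\pm$. The $j$th child in row $\pm$ has
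$$\text{centre }\ I^\pm\mp\rho^kd^\pm+\rho^{k+1}x_j,\qquad\text{length }\ \rho^{k+1}w_j,\quad w_j=\omega^\pm+\xi_j^\pm.$$
The parameters, chosen separately for each $I$, satisfy
$$d^\pm\in[0.99d_0,1.01d_0],\qquad\omega^-=2,\qquad\omega^+\in[1,3],$$
$$\xi^\pm\in\Xi:=\{\xi\in\mathbb R^n:\ \xi_1=0,\ |\xi_j|\le0.1,\ |\xi_{j+1}-\xi_j|\le\kappa h_j\}.$$
All the parameters together form a compact convex set $\mathcal P$. For small $\rho$, the children are disjoint and lie in $I$, at distance at least $d_0\rho^k/2$ from its endpoints.

Write $k(\cdot)$ for the generation of an interval or an endpoint, and set
$$S=\sum_I\rho^{\beta k(I)}1_I,\qquad V=\sum_I\rho^{\beta k(I)}V_I,\qquad c_0=2^{-\sigma},\quad c_{k+1}=c_k+d_0^{-\sigma}q^k.$$

**Lemma 5.** *The following holds for small $\rho$, uniformly in $K$ and the configuration. For each endpoint $p$ let $\lambda(p)=V(p)-c_{k(p)}+e_p$. Assume that $|e_p|\le\kappa^2$ at the root, and that $|e_p-e_{p'}|\le\kappa^2q^{k+1}$ whenever $p,p'$ are among the endpoints of a generation-$k$ interval and its children ($k<K$). Let $J_1,\dots,J_n$ be the row $\pm$ of an interval $I$ of generation $k$. Then:*

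*(a) At the right endpoint of the root, $\lambda>0$ if $w_*=1$, and $\lambda<0$ if $w_*=3$.*

*(b) $\lambda(J_1^+)-\lambda(I^+)$ is positive if $d^\pm=0.99d_0$, and negative if $d^\pm=1.01d_0$.*

*(c) $\lambda(I^+)-\lambda(I^-)$ is positive if $\omega^+=1$, and negative if $\omega^+=3$. For an interval of generation $K$, this difference is $O(q^K)$.*

*(d) The vector $\tilde\xi$ defined by*
$$\tilde\xi_j=\big[w_j^{-\sigma}-q^{-k-1}(\lambda(J_j^+)-\lambda(J_1^+))\big]^{-1/\sigma}-\omega^\pm$$
*is well defined and belongs to $\Xi$.*

*Proof.* In *$k$-units* we divide lengths by $\rho^k$, heights by $\rho^{\beta k}$, and fields by $q^k$. In these units, the descendants of $I$ have total mass (height times length) $O(\kappa)$. Those beyond the children have mass $O(\kappa^2)$.

Let $Z_I$ be the field of all intervals other than $I$ and its descendants. We claim that $Z_I$ has slope $o(1)$ on $\bar I$ in $k$-units. For the root, $Z_I=0$.

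Suppose the slope of $Z_I$ is at most $1$. Let $Z$ be the field of everything except one row of children of $I$ and that row's descendants. It consists of $Z_I$, the field of $I$, and the field of the other row with its descendants. On the convex hull of our row it has slope $O(1)$ in $k$-units, hence $O(\rho/q)$ in $(k+1)$-units. On $\bar J_j$, the other members of the row and their descendants add slope $O(\Lambda^{-2-\sigma})$. This closes the induction.

In $(k+1)$-units we also obtain
$$V(J_j^\pm)=w_j^{-\sigma}+Y_j^\pm+Z(J_j^\pm)+D_j^\pm+o(\kappa),\qquad|Z'|\le C\rho/q.\tag{10}$$
Here $D_j^\pm=O(\kappa)$ comes from the descendants of $J_j$. The error $o(\kappa)$ comes from the descendants of the other members of the row.

(a) The quantity equals $w_*^{-\sigma}-2^{-\sigma}+o(1)$.

(b) In $k$-units, the descendants of $I$ contribute $O(q+\kappa)$ at both points. So the quantity equals (9), with $w=\rho^{-k}|I|$, up to $o(1)$.

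(c) Apply (10) and Lemma 4 to the row containing $I$, if $I$ is not the root. Everything except the children of $I$ contributes $o(\kappa)$ in $k$-units. This also proves the assertion for generation $K$. The children contribute
$$\sigma\kappa d_0^{-1-\sigma}(\bar w^-\theta^--\bar w^+\theta^+)+o(\kappa).$$
Here the mean widths satisfy $|\bar w^\pm-\omega^\pm|\le0.1$, and $\theta^\pm\in[0.9,1.1]$ by (8). The expression in parentheses is at least $0.5$ if $\omega^+=1$, and at most $-0.3$ if $\omega^+=3$.

(d) Put $b_j=q^{-k-1}\lambda(J_j^+)-w_j^{-\sigma}$. By (6), (10), Lemma 4 and $h_j\ge\Lambda$,
$$b_j-b_1=o(1),\qquad b_{j+1}-b_j=o(\kappa)h_j.$$
The bracket in (d) equals $(\omega^\pm)^{-\sigma}-(b_j-b_1)$, which proves the claim. ∎

### 4.3. The nonlinearity and an approximate solution

Fix $\rho$ as in Lemma 5. From now on, constants may depend on $\rho$, and $o(1)$ refers to a new parameter $\varepsilon\to0$. **All estimates are uniform in $K$ and the configuration.**

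Let $W(v)=v^2(1-v)^2\rho^{-\sigma v}$. By (S4) and scaling, there is a layer $\Phi$ with $L_1\Phi=-W'(\Phi)$. Put $M_k=\sum_{i<k}\rho^{\beta i}$ and $M=\lim M_k$. Define $f=f_1+f_2$ by setting, for $0\le v\le1$,
$$f_1(M_k+\rho^{\beta k}v)=-\varepsilon^{-\sigma}q^kW'(v),\qquad f_2(M_k+\rho^{\beta k}v)=c_k+(c_{k+1}-c_k)(3v^2-2v).$$
For $v<0$ let $f_1(v)=-2\varepsilon^{-\sigma}v$ and $f_2(v)=c_0$. For $v\ge M$ let $f_1(v)=0$ and $f_2(v)=\lim c_k$.

The function $f$ is continuous, independent of $K$, positive on $(-\infty,0]$, and locally Lipschitz away from $M$. On $[0,M)$ we have $|f'(v)|\le C_\varepsilon(M-v)^{\gamma-1}$, so $f\in C^\gamma([0,\infty))$. Since $W''(1)=\rho^{-\sigma}W''(0)$, we also have $f_1\in C^{1,1}_{\rm loc}(-\infty,M)$.

For an endpoint $p$ put $\ell_p=\rho^{k(p)}$. There is a small $\delta>0$ such that distinct endpoints satisfy
$$|p-p'|\ge8\delta\max\{\ell_p,\ell_{p'}\}.$$
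The *cell* of $p$ is the set of $t$ whose nearest endpoint is $p$, and $1_p$ is its indicator. Let $E_K$ be the union of the generation-$K$ intervals, and define the $1$-Lipschitz weight
$$\ell(t)=\min\{1,\ \rho^K+\operatorname{dist}(t,E_K)\}.$$
On the cell of $p$ we have $\ell\asymp\ell_p$. There we also have $|t-p|\le C\ell_p$, unless $t$ lies outside the root.

Put $y_p=\pm(t-p)/(\varepsilon\ell_p)$, with the plus sign for left endpoints. Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define
$$U=S+\sum_pv_p,\qquad v_p=\ell_p^\beta\,\chi\Big(\frac{t-p}{\delta\ell_p}\Big)(\Phi-H)(y_p).$$
Then $U$ is $C^1$ and supported in $[-2,2]$. On the cell of an endpoint $p$ of generation $k$ we have $M_k\le U\le M_{k+1}$, and
$$U=M_k+\ell_p^\beta\Phi(y_p)\quad\text{if }|t-p|\le\delta\ell_p.$$
The bounds $0\le M-U\le C\ell^\beta$ and $|U'|\le C\varepsilon^{-1}\ell^{\beta-1}$ give $\|U\|_{C^\beta}\le C/\varepsilon$.

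Let $R=\varepsilon^{-4/\sigma}$ and $\Omega=B_{2R}$. We regard functions of $t$ as functions on $\mathbb R^N$, through $t=|x|-R$ if $N\ge2$ and $t=x-R$ if $N=1$. Let $X$ be the space of continuous such functions vanishing outside $\Omega$, with the supremum norm. Define
$$\mathcal F\phi(x)=c_*\int_{|z-x|>\ell(x)}\frac{\phi(z)\,dz}{|x-z|^{N+\sigma}},\qquad\mathcal T=L+\mathcal F-f_1'(U).$$
Then
$$L(U+\phi)-f(U+\phi)=\mathcal T\phi+G(\phi),\tag{11}$$
where
$$G(\phi)=LU-\mathcal F\phi-f(U+\phi)+f_1'(U)\phi.$$

### 4.4. Linear theory

**Lemma 6.** *For small $\varepsilon$ and bounded $b=b(t)$, there are unique $\phi\in X$ and numbers $\lambda(p)$ such that*
$$\mathcal T\phi+b=\sum_p\lambda(p)1_p\ \text{ in }\Omega,\qquad\phi(p)=0\ \text{ for all }p.$$
*They satisfy $|\phi|\le C\varepsilon^\sigma\ell^\beta\|b/\ell^\nu\|_\infty$ and*
$$\Big|\lambda(p)-\int_{|y_p|<\varepsilon^{-1/2}}b\,\Phi'(y_p)\,dy_p\Big|\le o(1)\,\ell_p^\nu\|b/\ell^\nu\|_\infty.\tag{12}$$

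*Proof.* **Nondegeneracy.** Every bounded solution of $L_1\varphi+W''(\Phi)\varphi=0$ is a multiple of $\Phi'$. To see this, choose $A$ with $W''(\Phi)\ge c>0$ outside $[-A,A]$, and let $a=\max_{[-A,A]}\varphi/\Phi'$. The maximum principle outside $[-A,A]$ gives $a\Phi'-\varphi\ge0$ everywhere; the function $(1+y^2/r^2)^{\sigma/4}$, with $r$ large, is a barrier at infinity. Since $a\Phi'-\varphi$ vanishes somewhere, it vanishes identically.

**Blow-up.** Consider any sequence of solutions with $\varepsilon\to0$, normalized by
$$\varepsilon^{-\sigma}\|\phi/\ell^\beta\|_\infty+\max_p|\lambda(p)|\ell_p^{-\nu}+\|b/\ell^\nu\|_\infty=1.$$
Given $x_0\in\Omega$ and $l\asymp\ell(x_0)$, set
$$\varphi(y)=\varepsilon^{-\sigma}l^{-\beta}\phi(x_0+\varepsilon ly)\,\chi(\varepsilon|y|).$$
These functions are uniformly bounded. The value $(L+\mathcal F)\phi(x)$ involves $\phi$ only on $B_{\ell(x)}(x)$. So on bounded sets of $y$,
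$$l^{-\nu}(L+\mathcal F)\phi=L\varphi+O(\varepsilon^\sigma).$$

Take $x_0=(R+p)e_1$ and $l=\ell_p$, for any sequence of endpoints $p$. By (S2), a subsequence of $\varphi$ converges locally uniformly. The limit depends on one variable. After a reflection if needed, it satisfies
$$L_1\varphi+W''(\Phi)\varphi+\bar b=\bar\lambda,\qquad\varphi(0)=0,$$
where $\bar b$ is the local weak-* limit of $b/\ell_p^\nu$ and $\bar\lambda=\lim\lambda(p)/\ell_p^\nu$. Since $\Phi'$ and $L_1\Phi'$ are integrable, we may test with $\Phi'$ (after mollification). This gives
$$\bar\lambda=\int\bar b\,\Phi'.\tag{13}$$

**The estimates.** Suppose $\|b/\ell^\nu\|_\infty\to0$. By (13), $\max_p|\lambda(p)|\ell_p^{-\nu}\to0$. By nondegeneracy, all the blow-up limits above vanish.

Let $x_0$ maximize $|\phi|/\ell^\beta$, and take $l=\ell(x_0)$. After a change of sign, $\varphi(0)\to1$. Hence $\min_p|y_p|\to\infty$ at $x_0$, and so $(\varepsilon l)^\sigma f_1'(U(x_0))\le-c$. It follows that $L\varphi\le-c/2$ in some neighbourhood of $0$.

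However, $\zeta(y)=\varphi(0)(1+\min\{\varepsilon|y|,2\})$ touches $\varphi$ from above at $0$, and $|L\zeta|\le C\varepsilon^\sigma$. This contradicts (S1).

Thus $\|b/\ell^\nu\|_\infty$ controls the other two normalized terms, and (13) yields (12).

**Existence.** With $L^{-1}$ the Dirichlet solution operator, the map
$$(\phi,\lambda)\mapsto\Big(\phi+L^{-1}\big(\mathcal F\phi-f_1'(U)\phi-\textstyle\sum_p\lambda(p)1_p\big),\ (\phi(p))_p\Big)$$
is a compact perturbation of the identity, by (S2). It is injective by the estimate, hence bijective. ∎

### 4.5. The error

Call a function $E$ *negligible* if $\sup|E|=o(1)$ and, for each fixed $A$,
$$|E(t)-E(t')|\le o(1)\ell(t)^\nu\quad\text{whenever }|t-t'|\le A\min\{\ell(t),\ell(t')\}.$$
In particular, a function bounded by $o(1)\ell^\nu$ is negligible.

We use the following criterion, in dimension $N$ and in dimension one.

> $(*)$ If the mean of $|v|$ on $B_r(x)$ is at most $o(1)\min\{r,1\}^\beta$ for all $x$ and all $r\ge\ell(x)$, then $\mathcal Fv$ is negligible.

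The supremum bound follows by dyadic summation, since $\beta>\sigma$. For the increment, the region $|z-x|\le4(A+1)\ell(x)$ contributes $o(\ell^{\beta-\sigma})$ to each integral. Outside that region the kernels differ by at most $C\ell|z-x|^{-N-\sigma-1}$. This also contributes $o(\ell^{\beta-\sigma})$, since $\beta<1+\sigma$.

**Lemma 7.** *Let $\phi\in X$ satisfy $|\phi|\le\varepsilon^{2\sigma/3}\ell^\beta$. Let $(\tilde\phi,\lambda)$ be the solution given by Lemma 6 with $b=G(\phi)$. For small $\varepsilon$, we have $|\tilde\phi|\le C\varepsilon^\sigma\ell^\beta$, and $\lambda$ satisfies the hypotheses of Lemma 5.*

*Proof.* Put $v=U-S$. On the cell of an endpoint $p$ of generation $k$, write
$$G(\phi)=V^p-f_2(U)+Q_p+E,$$
where
$$V^p=L_1\big(S-\ell_p^\beta H(y_p)\big),\qquad Q_p=L_1\big(\ell_p^\beta H(y_p)+v_p\big)-f_1(U),$$
$$E=L_1(v-v_p)+(L-L_1)U-\mathcal F\phi-\big[f(U+\phi)-f(U)-f_1'(U)\phi\big].$$

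**The term $V^p$.** We have $V^p(p)=V(p)$. For $t$ in the cell, the bounded function $S-\ell_p^\beta H(y_p)$ is constant within distance $c\ell_p$ of $t$. Its increments from $t$ are at most $C|t-t'|^\beta$, because $0\le M-S\le C\ell^\beta$. Hence $|V^p|\le C$ and $|(V^p)'|\le C\ell_p^{\nu-1}$ on the cell.

**The term $Q_p$.** The difference between $\ell_p^\beta H(y_p)+v_p$ and $\ell_p^\beta\Phi(y_p)$ is $O(\varepsilon^\sigma\ell_p^\beta)$, with derivative $O(\varepsilon^\sigma\ell_p^{\beta-1})$. Its image under $L_1$ is therefore $O(\varepsilon^\sigma\ell_p^\nu)$.

Moreover, $L_1(\ell_p^\beta\Phi(y_p))=-\varepsilon^{-\sigma}q^kW'(\Phi(y_p))$. This equals $f_1(U)$ for $|t-p|\le\delta\ell_p$. Elsewhere in the cell, both quantities are $O(\ell_p^\nu)$ by (S4). So $Q_p=O(\ell_p^\nu)$ on the cell, and $Q_p=o(\ell_p^\nu)$ for $|t-p|\le\delta\ell_p$.

**The term $E$ is negligible.** We check its four parts.

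- By Taylor's formula for $f_1$ and the Lipschitz bound for $f_2$, the bracket is at most $C(\varepsilon^{\sigma/3}+\varepsilon^{2\sigma/3})\ell^\nu$.

- The term $\mathcal F\phi$ is negligible by $(*)$.

- We have $\|v_p\|_{L^1(\mathbb R)}\le C\varepsilon^\sigma\ell_p^{1+\beta}$, and the intervals $\{|t-p|\le2\delta\ell_p\}$ are disjoint. So $v$ satisfies $(*)$ in dimension one. Also, $v-v_p$ vanishes within distance $c\ell_p$ of the cell. Thus $L_1(v-v_p)$ differs there from the one-dimensional $-\mathcal Fv$ by $O(\varepsilon^\sigma\ell^\nu)$.

- The term $(L-L_1)U$ vanishes if $N=1$. For $N\ge2$ it equals
$$c_*\int\big[U(t+y_1)-U(|(R+t)e_1+y|-R)\big]|y|^{-N-\sigma}dy.$$
For $|t|\le R/2$, the two arguments of $U$ are $1$-Lipschitz in $t$ and differ by at most $C|y|^2/R$. The increment between $t$ and $t'$ is therefore at most
$$\frac C\varepsilon\int\min\{|t-t'|,|y|^2/R\}^\beta|y|^{-N-\sigma}dy\le C\varepsilon|t-t'|^{\nu+\sigma/2}.$$
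The same computation with $1$ in place of $|t-t'|$ bounds the term itself by $C\varepsilon$. For $|t|\ge R/4$ we have $\ell=1$, and both $LU$ and $L_1U$ are $O(R^{-\sigma})$.

**Conclusion.** Put $a_p=V(p)-c_k+E(p)$ and $b_0=G(\phi)-\sum_pa_p1_p$. The estimates above give $|b_0|\le C\ell^\nu$; outside the root, the supremum bounds suffice. For $|y_p|<\varepsilon^{-1/2}$ they give
$$b_0=-(c_{k+1}-c_k)(3\Phi^2-2\Phi)(y_p)+o(q^k).$$
Since $\int(3\Phi^2-2\Phi)\Phi'=0$, Lemma 6 applied to $b_0$ yields
$$|\tilde\phi|\le C\varepsilon^\sigma\ell^\beta,\qquad\lambda(p)=V(p)-c_k+E(p)+o(q^k).$$
As $E$ is negligible and $\rho$ is fixed, the hypotheses of Lemma 5 hold for small $\varepsilon$. ∎

### 4.6. The fixed point and the limit

Fix $\varepsilon$ small, independently of $K$. We define a self-map of
$$\mathcal P\times\{\psi\in X:\|\psi\|_\infty\le\varepsilon^{2\sigma/3}\}.$$
Given a configuration and $\psi$, put $\phi=\ell^\beta\psi$ and take $(\tilde\phi,\lambda)$ from Lemma 7. Then:

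- Replace $\psi$ by $\tilde\phi/\ell^\beta$.
- Replace each $\xi^\pm$ by the vector in Lemma 5(d).
- To each parameter $w_*$, $d^\pm$, $\omega^+$, add the corresponding quantity from Lemma 5(a), (b), (c), and project back onto its allowed interval.

For fixed $K$, the pairs $(\tilde\phi,\lambda)$ lie in a compact set, by (S2). They depend continuously on the data, by this compactness and the uniqueness in Lemma 6. Schauder's theorem gives a fixed point.

At the fixed point, the signs in Lemma 5 force the quantities in (a), (b) and, for $k<K$, (c) to vanish. Part (d) gives $\lambda(J_j^+)=\lambda(J_1^+)$ in every row. Descending from the root, we find $\lambda(p)=0$ for all $p$, except at left endpoints of generation $K$, where $|\lambda(p)|\le Cq^K$. By (11), $u_K=U+\phi\in X$ satisfies
$$\|Lu_K-f(u_K)\|_{L^\infty(\Omega)}\le Cq^K.$$
Moreover, the $u_K$ are uniformly bounded, and
$$\max u_K\ge\tfrac34,\qquad|u_K|\le\tfrac14\ \text{ where }|t|\ge2.\tag{14}$$

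Let $K\to\infty$. By (S2), a subsequence converges uniformly to some $u\in X\cap C^s$ that satisfies (14) and $Lu=f(u)$ in $\Omega$. Since $f(u)$ is Hölder continuous, $u$ is a classical solution.

If $u\le0$ somewhere in $\Omega$, then $u$ attains a nonpositive global minimum in $\Omega$. At that point $Lu\le0<f(u)$, which is impossible. Hence $u>0$ in $\Omega$.

By (14), $u(0)\le\frac14<\max u$. If $N=1$, then $u\le\frac14$ on the whole negative half-line, so $u$ is not even. Rescaling $\Omega$ to $B$, and multiplying $f$ by the corresponding positive constant, proves Theorem B. ∎
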